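\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Alt}{Alt}
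\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Automatic covariance and mutations of de Rham complexes]{Automatic covariance and mutations of de Rham complexes on quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flat formal deformations of the algebra of holomorphic forms on a flag manifold $G/P$, without any symmetry assumption.
We introduce an explicit operation on differential graded algebras, called mutation, and prove that every such deformation is either covariant under a quantization of $U(\g)$ or a mutation of a covariant one.
This holds whenever the second Betti number is at least three, for all irreducible flag manifolds other than projective spaces and quadrics, and in the simply-laced types for all flag manifolds outside four families.
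In the irreducible case we show that the mutations of the Drinfeld--Jimbo calculus are indexed by Satake's list of representations.
In particular, quantum Grassmannians carry de Rham complexes of classical dimension which are not covariant under any quantization of $U(\g)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A noncommutative algebra comes with no preferred de Rham complex.
For quantum homogeneous spaces, the usual way of choosing one is to demand classical dimension together with covariance under the quantum group.
Heckenberger and Kolb showed that this singles out a calculus on each irreducible quantum flag manifold \cite{HK1, HK2}.
Matassa \cite{Mat} built covariant first-order calculi beyond the irreducible case by quantizing nilradicals, and raised the question of how canonical such choices can be made.

In all of these results both the quantum group and the covariance are hypotheses.
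A uniqueness theorem therefore says nothing about calculi with less symmetry.
Likewise, an obstruction to covariant calculi leaves open that a de Rham complex exists all the same, perhaps over a deformation of the flag manifold unrelated to any quantum group.
The aim of this paper is to remove both hypotheses.

\subsection{Setting}

Let $G$ be a simply connected complex simple group with Lie algebra $\g$, and let $X = G/P$ be a flag manifold.
Write $\Omega$ for the sheaf of algebraic differential forms on $X$.
We work with sheaves on the projective variety $X$ and with a formal parameter $h$, whereas the papers above use the coordinate $*$-algebra of the compact form.

\begin{definition}
\label{def:calculus}
A \emph{calculus} on $X$ is a sheaf $\A$ of differential graded $\C[[h]]$-algebras with an identification $\A/h\A = \Omega$, which is locally isomorphic to $\Omega[[h]]$ as a graded $\C[[h]]$-module, in such a way that the product, the differential and the transition maps are series of (bi)differential operators.
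\end{definition}

Classical dimension is thus part of the definition.
All operators between calculi are understood to be series of differential operators, and isomorphisms reduce to the identity modulo $h$.

By a \emph{quantization of $\g$} we mean a Hopf algebra $H = (U(\g)[[h]], \Delta_J)$, where $\Delta_J = J \Delta J^{-1}$ is coassociative and $J \in 1 + h\, U(\g)^{\otimes 2}[[h]]$ is counital.
Every Hopf algebra deformation of $U(\g)$ has this form \cite[Chapter XVIII]{Kas}.
A calculus is \emph{$H$-covariant} if it is a sheaf of $H$-module algebras, for an action which preserves the degree, commutes with $d$, and reduces to the action by Lie derivatives.
It is \emph{covariant} if it is $H$-covariant for some $H$.

\begin{problem}
\label{prob:main}
Decide whether every calculus on $X$ is covariant. If not, describe the others.
\end{problem}

Our answer applies to the following flag manifolds.
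Recall that $X$ is \emph{irreducible} if it is a Hermitian symmetric space of $G$.

\begin{definition}
\label{def:admissible}
We call $X$ \emph{admissible} in each of these cases:
\begin{itemize}
\item[(A)] $X$ is irreducible, and is neither a projective space nor a quadric;
\item[(B)] $b_2(X) \geq 3$;
\item[(C)] $\g$ is simply laced, $X$ is not irreducible, and $X$ is neither a point-hyperplane manifold $\mathrm{Fl}(1, n - 1; n)$ nor an orthogonal Grassmannian $\mathrm{OG}(n - 1, 2n)$.
\end{itemize}
\end{definition}

This includes every full flag manifold of rank at least three.
In types $A$, $D$, $E$ it includes everything except the four families just named.

\subsection{Results}

A \emph{twisted contraction} of a calculus $\A$ is an operator $\iota$ of degree $-1$, vanishing modulo $h$, such that
\begin{equation}
\label{eq:contraction}
\iota(\omega \eta) = \iota(\omega) \eta + (-1)^{|\omega|} K(\omega) \iota(\eta),
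\qquad K := 1 + d \iota + \iota d.
\end{equation}
We show that the formula
\begin{equation}
\label{eq:mutation}
\omega * \eta := \omega \, K^{|\omega|}(\eta) - (-1)^{|\omega|} d\omega \; \iota K^{|\omega|}(\eta)
\end{equation}
defines a second calculus $\A^\iota$ on the same complex, which we call a \emph{mutation} of $\A$.
It has the same algebra in degree zero, and $\A$ is in turn a mutation of $\A^\iota$.
Our main result is that this operation accounts for every failure of covariance.

\begin{theorem}
\label{thm:intro-main}
Let $X$ be admissible and let $\A$ be any calculus on $X$.
Then there are a quantization $H$ of $\g$ and a twisted contraction $\iota$ of $\A$, possibly zero, such that $\A^\iota$ is $H$-covariant.
\end{theorem}

\begin{corollary}
\label{cor:intro}
Let $X$ be admissible.
A deformation of $\cO_X$ which extends to a calculus also extends to a covariant one.
In particular it is a sheaf of module algebras over a quantization of $\g$, and its Poisson bracket is induced by some $r \in \Lambda^2 \g$ whose Schouten square is $G$-invariant.
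\end{corollary}

Hence, in this setting, an obstruction to covariant de Rham complexes is an obstruction to all of them.
Uniqueness behaves differently, because non-zero twisted contractions exist.
Let $U_h(\g)$ be the Drinfeld--Jimbo quantization, with Cartan elements $K_\nu = e^{h \nu}$.

\begin{theorem}
\label{thm:intro-irreducible}
Let $X$ be any irreducible flag manifold.
\begin{enumerate}
\item For each quantization $H$ of $\g$ there is, up to isomorphism, exactly one $H$-covariant calculus $\Omega_H$.
\item For $H = U_h(\g)$, the non-zero twisted contractions of $\Omega_H$ are in bijection with the dominant weights $\mu$ such that the centre of the Levi factor has exactly two weights on $V(\mu)$. The one attached to $\mu$ has $K = K_{-2 \mu}$.
\item Unless $X$ is a projective space, the resulting mutations are pairwise non-isomorphic and none of them is covariant.
\end{enumerate}
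\end{theorem}

The calculus in (2) is the counterpart, in our setting, of the holomorphic Heckenberger--Kolb calculus.
The modules $V(\mu)$ are those from Satake's classification of embeddings into Siegel spaces \cite{Sat}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$X$ & $V(\mu)$ \\ \hline
$\mathbb{P}^{n - 1}$ & $\Lambda^j \C^n$, $0 < j < n$ \\
$\mathrm{Gr}(j, n)$, $2 \leq j \leq n - 2$ & $\C^n$ and its dual \\
Lagrangian Grassmannian & the vector module \\
spinor variety of $D_n$, $n \geq 5$ & the vector module \\
quadric & the spin module, or the two half-spin modules \\
$E_6/P_1$, $E_7/P_7$ & none
\end{tabular}
\end{center}

We do not settle Problem \ref{prob:main} for non-admissible $X$.
Nor do we decide which non-irreducible flag manifolds carry a covariant calculus for a given $H$.

\subsection{Existing literature}

Besides \cite{HK1, HK2, Mat}, covariant calculi on quantum flag manifolds are constructed by \'O Buachalla and Somberg \cite{OS} for full flags of type $A$.
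Carotenuto, Hohlweg and Papi \cite{CHP} classify the quantum tangent spaces spanned by Lusztig root vectors, and the irreducible case is revisited by Benner \cite{Ben} and Tanisaki \cite{Tan}.
Covariance is assumed throughout these works.

Without symmetry, deformations of differential forms have been analysed to first order by Chu and Ho \cite{CH}, Beggs and Majid \cite{BM}, and Hawkins \cite{Haw}.
Chu and Ho meet the classical Yang--Baxter equation locally on symplectic manifolds.
Closest in spirit to Theorem \ref{thm:intro-main} is the theorem of Hawkins that, on a compact Riemannian manifold, compatibility with the metric and the volume forces the Poisson structure to come locally from commuting Killing fields.
Here there is no metric, and the conclusion holds to all orders.

Formula \eqref{eq:mutation} resembles the extended Jordanian twists of \cite{KLM}, with $d$ and $\iota$ as the Heisenberg pair.
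Several calculi over the same algebra are familiar for quantum planes \cite{WZ} and for $\kappa$-Minkowski space \cite{JMPS}.
The existence part of Theorem \ref{thm:intro-irreducible}(1) follows the method used by Donin and Shnider \cite{DS} for functions on symmetric spaces.

\subsection{Organization}

Sections \ref{sec:classical} and \ref{sec:quantum} fix the classical and the quantum notation.
Mutations are introduced in Section \ref{sec:mutation}.
Section \ref{sec:biderivations} contains the facts about flag manifolds on which the argument rests, and Section \ref{sec:covariance} proves Theorem \ref{thm:intro-main}.
Section \ref{sec:irreducible} proves Theorem \ref{thm:intro-irreducible}.
The root computations needed in case (C) are in Appendix \ref{sec:appendix}.

\section{Classical preliminaries}
\label{sec:classical}

This section collects our conventions for flag manifolds and for cochains on $\Omega$.

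\subsection{Flag manifolds}

Fix an invariant form $(\cdot, \cdot)$ on $\g$, and use it to identify $\g$ and a Cartan subalgebra $\lieh$ with their duals.
Let $\Phi$ be the root system and $\theta$ the highest root.
Choose root vectors with $(e_\alpha, e_{-\alpha}) = 1$, so that $[e_\alpha, e_{-\alpha}] = \alpha$.
The manifold $X$ is given by a set of $b_2(X)$ \emph{marked} simple roots.
Let $\deg \lambda$ be the sum of the coefficients of the marked roots in a weight $\lambda$.
This gives a grading $\g = \bigoplus_{|j| \leq N} \g_j$ with $N = \deg \theta$, and we put
\[
\liel = \g_0, \quad \n = \g_{>0}, \quad \n_- = \g_{<0}, \quad \p = \liel \oplus \n_-.
\]
Write $\Phi(\n)$ for the roots of $\n$ and $T$ for the tangent bundle.
At the base point $o$ we have $T_o = \g/\p \cong \n$ and $T_o^* = \n_-$.
The irreducible case is $N = 1$.

We use some standard facts freely.
The Levi factor $\liel$ acts faithfully on $\n$ and equals $[\g_1, \g_{-1}]$.
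The Lie algebra $\n$ is generated by $\g_1$ and has centre $\g_N$.
The roots of $\n$ with prescribed marked coefficients form a simple $\liel$-module.
If $X$ is admissible or irreducible, as we assume from now on, then by \cite{Bot, Dem}
\begin{equation}
\label{eq:tangent}
H^0(T) = \g, \qquad H^i(T) = 0 \quad (i > 0).
\end{equation}

\subsection{Cochains}

The letters $a, b, c$ denote functions, and $\omega, \eta, \zeta$ denote forms.
For a vector field $v$ we write $L_v$ and $\iota_v$ for the Lie derivative and the contraction.
Derivations of $\Omega$ of degree $-2$ vanish, those of degree $-1$ are the $\iota_v$, and those of degree $0$ commuting with $d$ are the $L_v$.

All cochains on $\Omega$ are polydifferential operators.
We write $[d, C]$ for the graded commutator of $d$ with a cochain, $x \cdot C$ for the action of $x \in \g$, and $\Alt C$ for the graded antisymmetrization, with no factorial.
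The Hochschild differential is normalized by
\[
\partial F(\omega, \eta) = F(\omega \eta) - F(\omega) \eta - (-1)^{|F| |\omega|} \omega F(\eta).
\]
We need the Hochschild--Kostant--Rosenberg theorem for graded manifolds: $\Alt$ kills coboundaries and sends cocycles to multiderivations, and on an affine open set a cocycle with $\Alt C = 0$ is a coboundary.
See \cite{CF}, where the proof by principal symbols applies equally to smooth affine varieties.

\begin{lemma}
\label{lem:correction}
On an affine open set, let $C$ be a $2$-cocycle of degree $0$ with $\Alt C = 0$.
Let $\delta$ be an operator of degree $1$ with $[d, \delta] = 0$ and $\partial \delta = [d, C]$.
Then there is an operator $F$ of degree $0$ with $\partial F = C$ and $[d, F] = \delta$, unique up to adding some $L_v$.
\end{lemma}

\begin{proof}
Since $C$ is a coboundary we may assume $C = 0$, so that $\delta$ is a derivation.
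Take for $F$ the derivation with $F(a) = 0$ and $F(da) = - \delta(a)$.
Two solutions differ by a derivation commuting with $d$.
\end{proof}

\subsection{Biderivations}

An element $u = \sum x_1 \otimes \cdots \otimes x_k$ of $U(\g)^{\otimes k}$ gives the cochain $u_X(\omega_1, \dots, \omega_k) = \sum L_{x_1} \omega_1 \cdots L_{x_k} \omega_k$.
We regard $\Lambda^k \g$ as a subspace of $\g^{\otimes k}$.

Let $\cP$ be the space of global graded skew biderivations of $\Omega$ which have degree $0$ and commute with $d$.
Let $\cP_0$ be the kernel of the restriction to functions, $\cP \to H^0(\Lambda^2 T)$.
For $\Pi \in \cP_0$ the expression $\Pi(a, db)$ is a symmetric tensor in $da, db$, and it determines $\Pi$.
Thus $\cP_0 \subseteq H^0(S^2 T \otimes \Omega^1)$.
Besides $(\Lambda^2 \g)_X$, the space $\cP$ contains $\Pi_v = \Alt Y_v$ for $v \in \g$, where
\begin{equation}
\label{eq:Y}
Y_v(\omega, \eta) = |\omega| \, \omega \, L_v \eta - (-1)^{|\omega|} d\omega \, \iota_v \eta.
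\end{equation}
We have $\Pi_v \in \cP_0$ and $\Pi_v(a, db) = - v(a) db - v(b) da$.

Let $\cQ$ be the space of global graded skew biderivations of degree $-1$.
An element $\xi \in \cQ$ gives a tensor $\sigma \in H^0(T \otimes T)$ by $\sigma(da, db) = \xi(a, db)$.
If $\sigma = 0$ then $\tau(da, db) = \xi(da, db)$ lies in $H^0(S^2 T \otimes \Omega^1)$ and determines $\xi$.
In particular $\cP$ and $\cQ$ are finite-dimensional $G$-modules.
Put $\kappa = [d, \xi]$, that is $\kappa(\omega, \eta) = d \xi(\omega, \eta) + \xi(d\omega, \eta) + (-1)^{|\omega|} \xi(\omega, d\eta)$, and define
\[
B_\xi(\omega, \eta, \zeta) = \sum_{\mathrm{cyclic}} \pm \left( (-1)^{|\omega|} d\omega \, \xi(\eta, \zeta) - |\omega| \, \omega \, \kappa(\eta, \zeta) \right),
\]
with Koszul signs. On generators we have $B_\xi(a, b, c) = 0$ and
\begin{equation}
\label{eq:B-one}
B_\xi(a, b, dc) = \sigma(db, dc) \, da - \sigma(da, dc) \, db - \kappa(a, b) \, dc.
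\end{equation}
If $\sigma = 0$, then moreover
\begin{equation}
\label{eq:B-two}
\kappa(a, b) = 0, \quad \kappa(a, db) = \tau(da, db), \quad B_\xi(a, da, da) = 3 \, da \wedge \tau(da, da).
\end{equation}

\section{Quantum preliminaries}
\label{sec:quantum}

Here we recall what is needed about deformations of $U(\g)$, following \cite{Dr1} and \cite[Chapter XVIII]{Kas}.
Quantizations, calculi and twisted contractions make sense modulo $h^k$ as well, and we use them in that form without further comment.

\subsection{Twists}

The coproduct $\Delta_J$ is coassociative if and only if the element
\[
\Psi_J = \big( J_{23} (\id \otimes \Delta)(J) \big)^{-1} J_{12} (\Delta \otimes \id)(J)
\]
is $G$-invariant, and then $\Psi_J$ satisfies the pentagon equation.
Replacing $J$ by $J (1 + h^k F)$ changes the coefficient of $h^k$ in $\Psi_J$ by the coboundary of $F$, up to sign, in the cobar complex $U(\g)^{\otimes \bullet}$.
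The map $\Alt$ identifies the cohomology of this complex with $\Lambda^\bullet \g$.

\subsection{First-order brackets}

The graded commutator of a calculus, divided by $h$, induces its \emph{first-order bracket} $\Pi \in \cP$.
For a quantization $H$, let $r \in \Lambda^2 \g$ be the antisymmetrization of the coefficient of $h$ in $J^{-1}$.
The cobracket of $H$ is $x \mapsto x \cdot r$, so the Schouten square of $r$ is invariant.
For an $H$-covariant calculus the module algebra identity gives $x \cdot \Pi = (x \cdot r)_X$, that is
\begin{equation}
\label{eq:covariant-bracket}
\Pi \in r_X + \cP^G.
\end{equation}

For $U_h(\g)$ we put $q = e^h$ and use the coproduct
\[
\Delta(E_i) = E_i \otimes 1 + K_{\alpha_i} \otimes E_i, \qquad
\Delta(F_i) = F_i \otimes K_{-\alpha_i} + 1 \otimes F_i.
\]
We identify it with $U(\g)[[h]]$ as an algebra by a map which is the identity on $\lieh$.
In this case $r = \sum_{\alpha > 0} (e_{-\alpha} \otimes e_\alpha - e_\alpha \otimes e_{-\alpha})$.

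\section{Twisted contractions and mutation}
\label{sec:mutation}

We first treat mutation for an arbitrary differential graded algebra.
We then measure what goes wrong when \eqref{eq:contraction} holds only up to some order in $h$.

\subsection{The mutated product}

Below $p = |\omega|$ and $s = |\eta|$.

\begin{proposition}
\label{prop:mutation}
Let $A$ be a differential graded algebra.
Let $\iota$ be an operator of degree $-1$ satisfying \eqref{eq:contraction}, with $\iota^2 = 0$ and $K$ invertible.
\begin{enumerate}
\item The product \eqref{eq:mutation} makes $(A, d)$ into a differential graded algebra $A^\iota$.
\item The operator $\iota' = - K^{-1} \iota$ satisfies the same hypotheses on $A^\iota$, and $(A^\iota)^{\iota'} = A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $K$ commutes with $d$ and $\iota$.
Taking the commutator of \eqref{eq:contraction} with $d$ shows that $K$ is multiplicative.
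Write $\eta' = K^p \eta$.

(1) We have
\begin{equation}
\label{eq:d-star}
d(\omega * \eta) = d\omega \, (\eta' + d \iota \eta') + (-1)^p \omega \, d\eta'.
\end{equation}
Since $1 + d\iota = K - \iota d$, this equals $d\omega * \eta + (-1)^p \omega * d\eta$.

Let $\ell_\omega$ denote left multiplication in $A$.
Left multiplication for $*$ is the operator $M_\omega = (\ell_\omega - (-1)^p \ell_{d\omega} \iota) K^p$.
Using $K \ell_\eta = \ell_{K \eta} K$, $\iota \ell_\eta = \ell_{\iota \eta} + (-1)^s \ell_{K \eta} \iota$ and $\iota^2 = 0$, we get
\[
M_\omega M_\eta = (\ell_{\omega * \eta} - (-1)^{p + s} \ell_\chi \iota) K^{p + s}, \qquad
\chi = (-1)^p \omega \, d\eta' + d\omega \, (K \eta' - \iota d \eta').
\]
By \eqref{eq:d-star} we have $\chi = d(\omega * \eta)$.
Hence $M_\omega M_\eta = M_{\omega * \eta}$, which is associativity.
The unit is unchanged.

(2) We have $1 + d\iota' + \iota' d = K^{-1}$, and $K$ is also multiplicative for $*$. Moreover
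\[
\iota(\omega * \eta) = \iota\omega \, \eta' + (-1)^p (\omega + d \iota \omega) \, \iota \eta' = \iota \omega * K \eta + (-1)^p \omega * \iota \eta.
\]
Applying $-K^{-1}$ gives \eqref{eq:contraction} for $\iota'$.
The twice mutated product is
\[
\omega * K^{-p} \eta + (-1)^p d\omega * \iota K^{-p - 1} \eta = \omega \eta. \qedhere
\]
\end{proof}

\subsection{Obstructions}

Let $\A$ be a calculus and $\iota$ a twisted contraction modulo $h^k$.
On an affine open set lift $\iota$ to an operator modulo $h^{k + 1}$, and define $K$ and $*$ by the same formulas.
The Leibniz rule for $*$ still holds, because its proof used only the definition of $K$.
Write
\[
\iota(\omega \eta) - \iota(\omega) \eta - (-1)^p K(\omega) \iota(\eta) = h^k \Xi(\omega, \eta).
\]

\begin{lemma}
\label{lem:obstruction}
The following hold modulo $h^{k + 1}$.
\begin{enumerate}
\item We have $\iota^2 = 0$, so $K$ commutes with $\iota$.
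\item The cochains $\Alt \Xi$ glue to an element $\xi \in \cQ$. If $\xi = 0$ then $\iota$ lifts to a global twisted contraction modulo $h^{k + 1}$.
\item We have $K(\omega \eta) - K(\omega) K(\eta) = h^k [d, \Xi](\omega, \eta)$, and the same is true for $*$.
\item We have $(\omega * \eta) * \zeta - \omega * (\eta * \zeta) = h^k B(\omega, \eta, \zeta)$ with $\Alt B = B_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, an error of order $h^k$ disappears when it is combined with a further $\iota$ or $K - 1$, since these vanish modulo $h$.

(1) Applying $\iota$ twice gives
\[
\iota^2(\omega \eta) = \iota^2(\omega) \eta + K^2(\omega) \iota^2(\eta) + (-1)^p (\iota K - K \iota)(\omega) \, \iota(\eta),
\]
where $\iota K - K \iota = \iota^2 d - d \iota^2$.
So the lowest coefficient of $\iota^2$ is a derivation of $\Omega$ of degree $-2$, and must vanish.

(2) Expanding $\iota(\omega \eta \zeta)$ in two ways shows that $\Xi$ is a cocycle.
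Adding $h^k F$ to $\iota$ adds $\partial F$ to $\Xi$, so $\xi$ is well defined.
If $\xi = 0$ then local twisted contractions lifting $\iota$ exist, and they form a torsor under the operators $h^k \iota_v$.
This torsor is trivial because $H^1(T) = 0$.

(3) The first claim is the commutator of the definition of $\Xi$ with $d$, and the second follows from it by (1).

(4) Repeat the computation of $M_\omega M_\eta$.
The only errors which survive arise when $K^p$ and $\iota$ are moved past $\ell_\eta$. They give
\[
B(\omega, \eta, \zeta) = (-1)^p d\omega \, \Xi(\eta, \zeta) - p \, \omega \, [d, \Xi](\eta, \zeta). \qedhere
\]
\end{proof}

By (1), every twisted contraction of a calculus squares to zero, so Proposition \ref{prop:mutation} applies to it.
Note also that adding $h^k \iota_v$ to $\iota$ changes $*$ by $h^k Y_v$ modulo $h^{k + 1}$, with $Y_v$ as in \eqref{eq:Y}.

\section{Biderivations on flag manifolds}
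\label{sec:biderivations}

Admissibility enters the proof of the main theorem only through the next proposition, which is proved in this section.

\begin{proposition}
\label{prop:input}
Let $X$ be admissible.
\begin{enumerate}
\item The map $r \mapsto r_X$ is injective on $\Lambda^2 \g$, and $\cP = (\Lambda^2 \g)_X + \{ \Pi_v : v \in \g \} + \cP^G$.
\item Let $\xi \in \cQ$ satisfy $[d, \xi] \in (\Lambda^2 \g)_X$, and let $\psi \in \Lambda^3 \g$ have no invariant component.
If $B_\xi + \psi_X$ is $G$-invariant, then $\xi = 0$ and $\psi = 0$.
\end{enumerate}
\end{proposition}

\subsection{General considerations}

We view $\psi \in \Lambda^3 \g$ also as a $3$-form on $\g$.
Suppose that $\psi_X(a, b, c) = 0$ for all functions.
Then $z = \psi(da_o, db_o, \cdot)$ lies in $\p$, and $\psi_X(a, b, dc)_o$ is given by the action of $z$ on $dc_o$.
The kernel of $\p$ acting on $T_o$ is $\g_{-N}$.
So if $\psi_X(a, b, dc)$ vanishes as well, we obtain
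\begin{equation}
\label{eq:psi}
\psi(\n_-, \n_-, \g_j) = 0 \quad \text{for } j < N,
\end{equation}
and the same holds for every $G$-conjugate of the grading.

\begin{lemma}
\label{lem:sigma}
In the situation of Proposition \ref{prop:input}(2) we have $\sigma = 0$.
\end{lemma}

\begin{proof}
Let $\xi'$ be $\xi$ minus its invariant component, so that $B_{\xi'} = - \psi_X$.
It has the same $\sigma$, because $T_o \otimes T_o$ has no weight zero.
By \eqref{eq:B-one} and the remarks above, for all $f, g \in T_o^*$ the endomorphism
\[
x \mapsto f(x) \sigma_o(g, \cdot) - g(x) \sigma_o(f, \cdot)
\]
of $T_o$ lies in $\ad \p + \C \, \id$.
The tensors with this property form a $P$-submodule $\Sigma$ of $T_o \otimes T_o$.
By homogeneity it suffices to show that $\Sigma = 0$.

Otherwise the vectors $\sigma_o(g, \cdot)$ with $\sigma_o \in \Sigma$ span a non-zero $P$-submodule of $T_o$, which contains $e_{\alpha_i}$ for some marked $\alpha_i$.
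Passing to weight vectors, we find $\sigma_o \in \Sigma$ and $\beta \in \Phi(\n)$ with $\sigma_o(e_{-\beta}, \cdot) = e_{\alpha_i}$.
Taking $g = e_{-\beta}$, $f = e_{-\gamma}$ and $x = e_\gamma$ shows that $\gamma - \alpha_i \in \Phi \cup \{0\}$ for all $\gamma \in \Phi(\n)$ other than $\beta$.
We exhibit two roots $\gamma$ for which this fails.

In case (B), take two other marked simple roots.
In case (A), take roots orthogonal to the long root $\alpha_i$.
Their number is $(j - 1)(n - j - 1)$ for $\mathrm{Gr}(j, n)$, $\binom{n}{2}$ in type $C_n$, $\binom{n - 2}{2}$ for the spinor variety of $D_n$, and $5$ and $10$ in types $E_6$ and $E_7$.
It is at least two once projective spaces and quadrics are excluded.

In case (C) we need two roots of $\n$ with $(\gamma, \alpha_i) \leq 0$.
One with $(\gamma, \alpha_i) = -1$ exists, since $e_{\alpha_i}$ is not central in $\n$.
If $(\theta, \alpha_i) = 0$ then $\theta$ is another.
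Suppose $(\theta, \alpha_i) = 1$.
In types $D$ and $E$ there are at least eight roots with $(\gamma, \theta) = 1$, all in $\Phi(\n)$, and $\gamma \mapsto \theta - \gamma$ replaces $(\gamma, \alpha_i)$ by $1 - (\gamma, \alpha_i)$.
In type $A_{n - 1}$ we may assume $i = 1$.
Then some $\alpha_j$ with $2 \leq j \leq n - 2$ is marked, and we take $\eps_2 - \eps_{n - 1}$ and $\eps_2 - \eps_n$.
\end{proof}

\subsection{The non-irreducible cases}

\begin{lemma}
\label{lem:three-facts}
In cases (B) and (C) the following hold.
\begin{enumerate}
\item The map $\Lambda^2 \g \to H^0(\Lambda^2 T)$ is an isomorphism.
\item The space $H^0(S^2 T \otimes \Omega^1)$ is spanned by the $\Pi_v$ and by invariants.
\item If $\psi \in \Lambda^3 \g$ has $\psi_X = 0$, then $\psi$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (C) is treated in Appendix \ref{sec:appendix}, so assume (B).
Write $\p$ also for the homogeneous bundle with this fibre.
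Let $E$ be a direct summand of a tensor product of copies of $\p$ and $\Omega^1$.
We claim that $H^i(E)$ is a trivial $G$-module for $i \leq 2$.
By Bott's theorem \cite{Bot}, if $V(\lambda)$ occurs then $w(\lambda + \rho) - \rho$ is a weight of $E_o$, for some $w$ of length $i$ and with $\rho$ the Weyl vector.
Some marked root is not involved in $w$, and its coefficient in this weight equals its coefficient in $\lambda$.
The former is $\leq 0$, while the latter is positive unless $\lambda = 0$.
This proves the claim.
Note also that $H^*(\p) = 0$ by \eqref{eq:tangent}.

(1) The resolution $0 \to S^2 \p \to \p \otimes \g \to \Lambda^2 \g \otimes \cO \to \Lambda^2 T \to 0$ identifies the kernel and cokernel with $H^1(S^2 \p)$ and $H^2(S^2 \p)$.
These are trivial modules, whereas $\Lambda^2 \g$ and $H^0(\Lambda^2 T)$ have no invariants.
So both vanish.

(3) By the analogous resolution, the kernel of $\Lambda^3 \g \to H^0(\Lambda^3 T)$ is built from subquotients of $H^0(\p) \otimes \Lambda^2 \g = 0$, of $H^1(S^2 \p) \otimes \g = 0$, and of the trivial module $H^2(S^3 \p)$.

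(2) Since $H^0(\Omega^1) = 0$ there is an exact sequence
\[
0 \to H^0(\End T) \to H^1(\p \otimes \Omega^1) \to \g \otimes H^1(\Omega^1).
\]
The last map goes from a trivial module to a sum of copies of $\g$, so it is zero.
Hence $H^1(\p \otimes \Omega^1) = \End_P(T_o)$, and this is $\C$ because $e_\theta$ generates $T_o$.
Now the resolution
\[
0 \to \Lambda^2 \p \otimes \Omega^1 \to \g \otimes \p \otimes \Omega^1 \to S^2 \g \otimes \Omega^1 \to S^2 T \otimes \Omega^1 \to 0
\]
shows that the non-trivial part of $H^0(S^2 T \otimes \Omega^1)$ is at most one copy of $\g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:input} in cases (B) and (C)]
Part (1) is immediate from Lemma \ref{lem:three-facts}.
For (2), write $\kappa = r_X$.
By Lemma \ref{lem:sigma} and \eqref{eq:B-two} it vanishes on functions, so $r = 0$ and then $\tau = 0$.
Thus $\xi = 0$.
Now $\psi_X$ is invariant, hence zero, and $\psi = 0$ by Lemma \ref{lem:three-facts}(3).
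\end{proof}

\subsection{The irreducible case}

Let $N = 1$.
Tensor bundles are then completely reducible, and by the Borel--Weil theorem each simple summand with dominant highest weight $\lambda$ contributes $V(\lambda)$ to the global sections.
On the big cell $\n \subset X$, the summands $\n$, $\liel$, $\n_-$ act by constant, linear and quadratic vector fields.
Hence for linear functions the values $r_X(a, b)_o$ and $r_X(a, db)_o$ are the components of $r$ in $\Lambda^2 \n$ and $\n \wedge \liel$.
Similarly, if $a$ is linear with $da_o = f \in \n_-$, then up to a non-zero constant
\begin{equation}
\label{eq:psi-two}
\psi_X(a, da, da)_o(x, y) = \psi(f, [x, f], [y, f]), \qquad x, y \in \n.
\end{equation}

\begin{lemma}
\label{lem:irreducible}
Let $X$ be irreducible.
Then $\cP^G = \cQ^G = 0$ and $r \mapsto r_X$ is injective on $\Lambda^2 \g$.
Unless $X$ is a projective space, $\Pi_v \notin (\Lambda^2 \g)_X$ for $v \neq 0$.
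\end{lemma}

\begin{proof}
All weights of $T \otimes T$ and $S^2 T \otimes \Omega^1$ have positive degree, so there are no invariants.
The kernel of $r \mapsto r_X$ is a $G$-module with no weight of positive degree, so it lies in $(\Lambda^2 \g)^G = 0$.
For the last claim we may take $v = e_\theta$, by equivariance.
If $\Pi_v = r_X$ then $x \mapsto f(e_\theta) x + f(x) e_\theta$ lies in $\ad \liel$ for all $f$.
Since $\id \in \ad \liel$, we get $e_\theta \in [\liel, e_\gamma]$ for all $\gamma \in \Phi(\n)$.
This fails for $\gamma \perp \theta$, and such a root exists unless $X$ is a projective space.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:input} in case (A)]
We first list the dominant weights of degree one in the root lattice.
Besides $\theta$ there are only $\lambda' = \eps_1 + \eps_2$ in type $C_n$ and $\lambda' = 2 \eps_1$ in type $D_n$.
This is read off from the usual coordinates in the classical types, and from the inverse Cartan matrix in types $E_6$ and $E_7$.

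(1) The image of $\Lambda^2 \g$ in $H^0(\Lambda^2 T)$ generates the fibre, so it is everything by Borel--Weil.
Next, the constituents $V(\lambda)$ of $H^0(S^2 T \otimes \Omega^1)$ have $\deg \lambda = 1$.
Their multiplicities are $\dim \Hom_\liel(E_\lambda \otimes \n, S^2 \n)$, where $E_\lambda$ is the simple $\liel$-module of highest weight $\lambda$.
For $\lambda = \theta$ this is $2$, since $\n \otimes \n$ is multiplicity-free and $S^2 \n$ has two simple summands \cite{Sch}.
For $\lambda'$ it is $0$, since the $\mathfrak{gl}_n$-module $\Lambda^2 \otimes S^2$ has types $(3, 1)$ and $(2, 1, 1)$, which occur neither in $S^2 S^2$ nor in $S^2 \Lambda^2$.
So $\cP_0$ is at most $\g \oplus \g$.

One copy of $\g$ is formed by the $\Pi_v$.
Let $t \in S^2 \g$ be the Casimir tensor and put $\hat{u} = (\ad u \otimes \id)(t) \in \Lambda^2 \g$.
Then $\hat{u}_X \in \cP_0$, because the highest weights of $H^0(\Lambda^2 T)$ have degree two.
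By Lemma \ref{lem:irreducible} this is a second copy.
This proves (1), and also that $\cP_0 \cap (\Lambda^2 \g)_X = \{ \hat{u}_X : u \in \g \}$.

(2) As $\cQ^G = 0$ we have $B_\xi = - \psi_X$.
By Lemma \ref{lem:sigma} and \eqref{eq:B-two} we have $\sigma = 0$ and $\kappa = \hat{u}_X$ for some $u$, which determines $\xi$.
The elements $u$ which occur in this way, for some $\psi$, form a $G$-submodule of $\g$.
To get $\xi = 0$ it is therefore enough to exclude $u = e_\theta$.

Choose a long root $\gamma \in \Phi(\n)$ orthogonal to $\theta$ and put $f = e_{-\theta} + e_{-\gamma}$.
For $u = e_\theta$ we have $\tau_o(f, f) = \pm [[f, u], f]$, a non-zero multiple of $e_{-\theta}$.
So $f \wedge \tau_o(f, f)$ does not vanish on $(e_\theta, e_\gamma)$, and \eqref{eq:B-two} and \eqref{eq:psi-two} give $\psi(f, \theta, \gamma) \neq 0$.
On the other hand \eqref{eq:psi} applies, since $\sigma = 0$, and gives $\psi(e_{-\theta}, \theta, e_{-\gamma}) = 0$.
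Conjugate by the subgroup $SL_2$ attached to $\gamma$, which fixes $e_{-\theta}$ and $\theta$.
We find that $\psi(e_{-\theta}, \theta, \cdot)$ vanishes on its Lie algebra, in particular on $\gamma$.
Symmetrically $\psi(e_{-\gamma}, \theta, \gamma) = 0$, a contradiction.

Thus $\psi_X = 0$, and it remains to see that the kernel of $\psi \mapsto \psi_X$ contains no $V(\lambda)$ with $\lambda \neq 0$.
If $\deg \lambda \geq 2$, a highest weight vector lies in $\Lambda^3 \n$ or $\Lambda^2 \n \wedge \liel$, contrary to \eqref{eq:psi}.
So $\lambda$ is $\theta$ or $\lambda'$.
The module $\g$ occurs in $\Lambda^3 \g$ only in type $A$ \cite{Baz}.
We are left with $\g$ in type $A$, and with $V(\lambda')$ in types $C$ and $D$, which consists of the traceless self-adjoint matrices.
By the first fundamental theorem of invariant theory, each occurs in $\Lambda^3 \g$ only as the space of forms $\psi_u = \Alt \tr(u x_1 x_2 x_3)$.
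Since $f^2 = 0$ for $f \in \n_-$, we have
\[
\psi_u(f, [x, f], [y, f]) = 3 \tr \big( u (f x f y f - f y f x f) \big).
\]
The matrix in the inner brackets lies in the module under consideration.
It is non-zero for suitable $f, x, y$, already for $2 \times 2$ blocks in types $A$ and $C$ and for $4 \times 4$ blocks in type $D$.
By \eqref{eq:psi-two}, this module is not in the kernel.
\end{proof}

\section{Automatic covariance}
\label{sec:covariance}

We now construct $H$, its action and the twisted contraction simultaneously, one order at a time.
The action of $H$ is denoted by $\varrho$.

\subsection{Automorphisms of a covariant calculus}

The following lemma supplies the hypothesis on $[d, \xi]$ in Proposition \ref{prop:input}(2).

\begin{lemma}
\label{lem:automorphism}
Let $X$ be admissible and let $\B$ be an $H$-covariant calculus modulo $h^k$.
Let $1 + h D$ be an automorphism of $\B$.
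For local lifts of $D$ modulo $h^k$ write
\[
D(\omega \eta) - D(\omega) \eta - \omega D(\eta) - h D(\omega) D(\eta) = h^{k - 1} Z(\omega, \eta).
\]
Then $\Alt Z \in (\Lambda^2 \g)_X$.
\end{lemma}

\begin{proof}
We show by induction on $j \leq k - 1$ that there is $y \in H$ with
\[
D - \varrho(y) = h^j F, \qquad \Delta_J(y) - y \otimes 1 - 1 \otimes y - h \, y \otimes y = h^j z
\]
for some $F$ and $z$.
For $j = 0$ take $y = 0$.
Given $y$, reduce $F$ and $z$ modulo $h$.
Coassociativity shows that $z$ is a cobar cocycle.
The left-hand side in the statement equals $h^j (z_X + \partial F)$ modulo $h^{j + 1}$.
For $j = k - 1$ this gives $\Alt Z = (\Alt z)_X$, as required.

For $j < k - 1$ it gives $(\Alt z)_X = 0$, so $\Alt z = 0$ by Proposition \ref{prop:input}(1).
Then $z$ is a coboundary, and we can change $y$ at order $h^j$ so that $z = 0$.
Now $F$ is a global derivation commuting with $d$, so $F = L_w$ with $w \in \g$.
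Replacing $y$ by $y + h^j w$ completes the step.
\end{proof}

\subsection{Main result}

\begin{theorem}
\label{thm:main}
Let $X$ be admissible and let $\A$ be a calculus on $X$.
Then there are a quantization $H$ of $\g$ and a twisted contraction $\iota$ such that $\A^\iota$ is $H$-covariant.
\end{theorem}

\begin{proof}
Suppose that $\iota$, $J$ and $\varrho$ with the required properties are given modulo $h^k$.
For $k = 1$ we take $\iota = 0$, $J = 1$ and $\varrho(x) = L_x$.
It suffices to lift them modulo $h^{k + 1}$, and all computations below are modulo $h^{k + 1}$.

\textbf{The obstructions.}
Choose any counital lift of $J$.
Write the non-invariant part of $\Psi_J$ as $h^k \tilde{\psi}$.
For $x \in \g$ we have
\[
(\Delta_J \otimes \id) \Delta_J(x) - (\id \otimes \Delta_J) \Delta_J(x) = - h^k \, x \cdot \tilde{\psi}.
\]
The leading failure of coassociativity on a primitive element is a cobar cocycle.
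So the coboundary of $\tilde{\psi}$ is invariant, hence zero.
Put $\psi = \Alt \tilde{\psi} \in \Lambda^3 \g$.

On affine open sets choose lifts of $\iota$ and of the operators $\varrho(x)$, linearly in $x \in \g$.
Let $*$, $\xi$ and $B$ be as in Lemma \ref{lem:obstruction}.
Define cochains $C_x$ by
\begin{equation}
\label{eq:C}
\varrho(x)(\omega * \eta) - \varrho(x_{(1)}) \omega * \varrho(x_{(2)}) \eta = h^k C_x(\omega, \eta),
\end{equation}
where $\Delta_J(x) = x_{(1)} \otimes x_{(2)}$.
This makes sense because $\Delta_J(x) - x \otimes 1 - 1 \otimes x$ is divisible by $h$, so these terms need $\varrho$ only modulo $h^k$.
Apply $\varrho(x)$ to the identity defining $B$ and use \eqref{eq:C} twice on each term. We get
\[
\big( x \cdot B + (x \cdot \tilde{\psi})_X \big)(\omega, \eta, \zeta)
= C_x(\omega \eta, \zeta) + C_x(\omega, \eta) \zeta - C_x(\omega, \eta \zeta) - \omega \, C_x(\eta, \zeta).
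\]
The right-hand side is a coboundary, so $B_\xi + \psi_X$ is invariant.
By Lemma \ref{lem:obstruction}(3) and Lemma \ref{lem:automorphism}, applied to the automorphism $K$ of $\A^\iota$ modulo $h^k$, we have $[d, \xi] \in (\Lambda^2 \g)_X$.
Proposition \ref{prop:input}(2) now gives $\xi = 0$ and $\psi = 0$.

By Lemma \ref{lem:obstruction}(2) we can therefore choose the lift of $\iota$ to be a global twisted contraction.
Since $\tilde{\psi}$ is a coboundary, we can choose the lift of $J$ so that $\Delta_J$ is coassociative.
From now on $B = 0$ and $\tilde{\psi} = 0$, so each $C_x$ is a cocycle.

\textbf{Adjusting $\iota$ and $J$.}
Write $[d, \varrho(x)] = h^k \delta_x$ and $[\varrho(x), \varrho(y)] - \varrho([x, y]) = h^k F_{x, y}$.
Since $d$ is a derivation of $*$ and $\Delta_J$ is an algebra map, \eqref{eq:C} gives
\begin{equation}
\label{eq:cocycle}
[d, C_x] = \partial \delta_x, \qquad x \cdot C_y - y \cdot C_x - C_{[x, y]} = \partial F_{x, y}.
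\end{equation}
A different local lift of $\varrho(x)$ changes $C_x$ by a coboundary.
Hence $x \mapsto \Alt C_x$ is a Lie algebra $1$-cocycle with values in the finite-dimensional module $\cP$.
By Whitehead's lemma and Proposition \ref{prop:input}(1), there are $r \in \Lambda^2 \g$ and $v \in \g$ with
\[
\Alt C_x = x \cdot (r_X + \Pi_v).
\]
Replace $\iota$ by $\iota - h^k \iota_v$ and $J$ by $J (1 - h^k r / 2)$.
The first is still a twisted contraction, and the second still gives a coassociative coproduct because $r$ is a cobar cocycle.
These replacements change $C_x$ by $- x \cdot Y_v$ and by $- x \cdot r_X / 2$.
So now $\Alt C_x = 0$.

\textbf{Lifting the action.}
By Lemma \ref{lem:correction} and \eqref{eq:cocycle}, each $\varrho(x)$ has local lifts with $C_x = 0$ and $\delta_x = 0$.
They form a torsor under $T$.
Since $H^1(T) = 0$ there is a global one, which we choose for $x$ in a basis of $\g$.
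By \eqref{eq:cocycle}, $F_{x, y}$ is then a global derivation commuting with $d$, that is an element of $\g$.
It is a $2$-cocycle by the Jacobi identity.
As $H^2(\g, \g) = 0$, it can be removed by adding terms $h^k L_w$ to the $\varrho(x)$, which affects neither $C_x$ nor $\delta_x$.
Now $\varrho$ extends to an algebra map on $H$.
The module algebra identity holds on the generators $x$, hence on all of $H$.
\end{proof}

Corollary \ref{cor:intro} follows, because $\A$ and $\A^\iota$ agree in degree zero.
The claim about the Poisson bracket comes from \eqref{eq:covariant-bracket}, since $H^0(\Lambda^2 T)$ has no invariants.

\section{Irreducible flag manifolds}
\label{sec:irreducible}

Throughout this section $X$ is irreducible, and projective spaces and quadrics are allowed.
We describe the covariant calculi and then the mutations of the Drinfeld--Jimbo one.

\subsection{Covariant calculi}

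Let $m$ denote the product of $\Omega$, in any number of factors.

\begin{lemma}
\label{lem:casimir}
The Casimir tensor satisfies $t_X = 0$.
\end{lemma}

\begin{proof}
By invariance we may work at $o$, where $(L_f \omega)_o = 0$ for $f \in \n_-$.
Only the part of $t$ in $\liel \otimes \liel$ contributes, and it acts on $\Lambda \n_-$ by a derivation in each argument.
On $f, g \in \n_-$ it gives the $2$-form
\[
(x, y) \mapsto ([f, x], [g, y]) - ([f, y], [g, x]) = (x, [[g, f], y]) = 0. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:covariant}
For each quantization $H$ there is exactly one $H$-covariant calculus $\Omega_H$, up to isomorphism.
\end{proposition}

\begin{proof}
\textbf{Existence.}
Drinfeld constructs an associator which is an even series in its two variables \cite{Dr2}.
Evaluating it at $\sqrt{\epsilon} \, t_{12}$ and $\sqrt{\epsilon} \, t_{23}$, with $\epsilon \in h \C[[h]]$, gives an invariant solution $\Psi(\epsilon) = 1 + \frac{\epsilon}{24} [t_{12}, t_{23}] + \cdots$ of the pentagon equation.
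If $\Psi_J \equiv \Psi(\epsilon)$ modulo $h^k$, the next coefficient of the difference is an invariant cobar cocycle.
Its class is a multiple of that of $[t_{12}, t_{23}]$.
It can therefore be removed by changing $\epsilon$ and multiplying $J$ on the right by an invariant element, which does not change $\Delta_J$.
So we may assume $\Psi_J = \Psi(\epsilon)$.

Let $\Omega_H$ be $(\Omega[[h]], d)$ with the product $m \circ J^{-1}$.
It is associative if $m \circ \Psi_J = m$.
This holds because $m \circ t_{12} = m \circ t_{23} = 0$ by Lemma \ref{lem:casimir}.
The action by Lie derivatives makes it $H$-covariant.

\textbf{Uniqueness.}
Let $\varphi$ be an $H$-linear isomorphism modulo $h^k$ between two such calculi.
For local lifts write $\varphi(\omega \eta) - \varphi(\omega) \varphi(\eta) = h^k C(\omega, \eta)$.
As before $\Alt C \in \cP$.
Comparing the two module algebra identities shows that $x \cdot C$ is a coboundary for $x \in \g$, so $\Alt C \in \cP^G = 0$.
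By Lemma \ref{lem:correction} and $H^1(T) = 0$, the map $\varphi$ lifts to an isomorphism modulo $h^{k + 1}$.
The two actions then differ by $h^k$ times a $1$-cocycle $\g \to \g$.
This is removed by composing $\varphi$ with a suitable $1 + h^k L_w$.
\end{proof}

\subsection{Main result}

Let $w_0$ be the longest element of the Weyl group.
The condition on $\mu$ in Theorem \ref{thm:intro-irreducible} can be written as
\begin{equation}
\label{eq:satake}
\deg \mu - \deg w_0 \mu = 1.
\end{equation}

\begin{theorem}
\label{thm:satake}
Let $H = U_h(\g)$.
For each dominant weight $\mu$ satisfying \eqref{eq:satake} there is a twisted contraction of $\Omega_H$ with $K = K_{-2 \mu}$, and these are all the non-zero ones.
Unless $X$ is a projective space, the corresponding mutations are pairwise non-isomorphic and not covariant.
\end{theorem}

\begin{proof}
\textbf{Existence in degree one.}
Let $\mathcal{D}$ be the algebra of global differential operators on $\cO_X$.
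Then $H$ acts on $\mathcal{D}[[h]]$ by $x \triangleright D = x_{(1)} D S(x_{(2)})$.
Consider the sheaf maps $\iota_1 \colon \Omega^1_H \to \Omega^0_H$ which are right $\Omega^0_H$-linear.
They are the sections of a flat deformation of $T$.
By \eqref{eq:tangent} they form a free $\C[[h]]$-module which reduces to $\g$, and it is stable under the action given by the same formula.
Let $M \subset \mathcal{D}[[h]]$ be the $H$-submodule spanned by $1$ and the operators $\iota_1 d$.
The quotient $\mathcal{D}[[h]] / M$ is topologically free and reduces to $\mathcal{D} / \mathcal{D}_{\leq 1}$.
The constituents of the latter occur in the spaces $H^0(S^j T)$ with $j \geq 2$, so their highest weights have degree at least two.

Put $K = K_{-2 \mu}$.
By Joseph and Letzter \cite{JL}, the module generated by $K$ under the adjoint action becomes $V(\mu) \otimes V(\mu)^*$ after inverting $h$.
Its saturation in $H$ is free of finite rank over $\C[[h]]$, and by \eqref{eq:satake} its weights have degree at most one.
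Its image in $\mathcal{D}[[h]] / M$ must vanish, since otherwise dividing by a power of $h$ would give a non-zero $\g$-module map modulo $h$.
Thus $K$ acts on functions by an element of $M$.
As $K(1) = 1$, we get $K - 1 = \iota_1 d$ for some $\iota_1$, which vanishes modulo $h$.
From $a \, db = d(ab) - da \, b$ and the multiplicativity of $K$ we find $\iota_1(a \omega) = K(a) \iota_1(\omega)$.

\textbf{Extension to all degrees.}
Suppose that $\iota_1$ extends to a twisted contraction $\iota$ modulo $h^k$.
Then $1 + d\iota + \iota d \equiv K$ modulo $h^k$, since both are automorphisms which agree in degree zero.
In Lemma \ref{lem:obstruction} choose local lifts equal to $\iota_1$ in degree one.
This gives $\sigma = 0$.
Since $K$ is exactly multiplicative, $[d, \Xi]$ is a coboundary, so $\kappa = 0$ and $\tau = 0$ by \eqref{eq:B-two}.
Hence $\xi = 0$ and $\iota$ lifts modulo $h^{k + 1}$.
In degree one the lift differs from $\iota_1$ by some $h^k \iota_w$, which we subtract.

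\textbf{There are no others.}
Let $\iota = h^j \iota_v + \cdots$ be a twisted contraction with $v \neq 0$.
Since $K = 1 + h^j L_v + \cdots$ is an automorphism, $v$ preserves the first-order bracket $r_X$.
So $v \cdot r = 0$ by Lemma \ref{lem:irreducible}.
Applying the Lie bracket, we see that $v$ commutes with $\sum_{\alpha > 0} \alpha$, whence $v \in \lieh$.
Now consider the identity
\begin{equation}
\label{eq:commutator}
\iota(a \, db - db \, a) = (K - 1)(a) \, \iota(db) + a \, \iota(db) - \iota(db) \, a.
\end{equation}
At order $h^{j + 1}$ it says that $((\id \otimes \ad v) r)_X(a, b) = \delta_{j, 1} v(a) v(b)$.
Taking $a = b$ we get
\begin{equation}
\label{eq:quadric}
2 \sum_{\alpha > 0} (\alpha, v) (e_\alpha, f) (e_{-\alpha}, f) = \delta_{j, 1} (v, f)^2, \qquad f \in G \cdot \n_-.
\end{equation}
For $\alpha > 0$ the element $n_\alpha = \alpha + e_\alpha - \frac{1}{2} (\alpha, \alpha) e_{-\alpha}$ is conjugate to $e_{-\alpha}$.
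It lies in $G \cdot \n_-$, because $\Phi(\n)$ contains roots of every length.
Substituting it gives
\[
(\alpha, v) \big( (\alpha, \alpha) + \delta_{j, 1} (\alpha, v) \big) = 0.
\]
Therefore $j = 1$ and $v = - 2 \mu$, where $(\mu, \alpha^\vee) \in \{0, 1\}$ for all $\alpha > 0$.

Suppose that \eqref{eq:satake} fails.
Then $e_{-\gamma} e_{-\beta}$ is non-zero on the highest weight vector of $V(\mu)$ for some $\beta, \gamma \in \Phi(\n)$.
This means that $(\mu, \beta^\vee) = 1$ and $(\mu - \beta, \gamma^\vee) = 1$.
Since $\beta + \gamma$ is not a root we have $(\beta, \gamma) \geq 0$.
It follows that $\beta$ and $\gamma$ are strongly orthogonal and $(\mu, \gamma^\vee) = 1$.
Then $n_\beta + n_\gamma$ is conjugate to $e_{-\beta} + e_{-\gamma} \in \n_-$.
On this element the left-hand side of \eqref{eq:quadric} is additive, while the right-hand side has the extra term $2 (v, \beta) (v, \gamma) \neq 0$.
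So \eqref{eq:satake} holds.

Next let $\iota'$ be a twisted contraction with the same $v$, and write $\iota' - \iota = h^j \iota_w + \cdots$ with $j \geq 2$.
The automorphism $K' K^{-1}$ shows that $w \in \lieh$.
Subtracting the two identities \eqref{eq:commutator} and evaluating at $n_\alpha$ gives
\[
(\alpha, w) \big( (\alpha, \alpha) + 2 (\alpha, v) \big) = 0.
\]
The second factor is $\pm (\alpha, \alpha)$, so $w = 0$.
Hence $\iota' = \iota$.

\textbf{Non-covariance.}
The mutation attached to $\mu$ has first-order bracket $r_X - 2 \Pi_\mu$.
These brackets are distinct.
Unless $X$ is a projective space, Lemma \ref{lem:irreducible} shows that none of them is of the form \eqref{eq:covariant-bracket}.
\end{proof}

Together with Proposition \ref{prop:covariant} this proves Theorem \ref{thm:intro-irreducible}.

\subsection{The example of the Grassmannian}

Let $X = \mathrm{Gr}(j, n)$ and $V(\mu) = \C^n$.
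The big cell has matrix coordinates $z_{il}$ of weight $\eps_l - \eps_i$, where $i \leq j < l$.
The automorphism $K$ multiplies the first row by $q^2$ and fixes the other rows.
For functions $a, b$ the mutated product is
\[
db * a = db \, K(a), \qquad a * db = a \, db - da \, (K - 1)(b).
\]
So nothing changes among the entries outside the first row and their differentials.
For $z$ in the first row, $z \, dz$ and $dz \, z$ are proportional for weight reasons, and applying $\iota$ gives $z \, dz = q^2 dz \, z$.
After mutation this relation becomes $z * dz = q^{-2} dz * z$.

\appendix

\section{The simply-laced case}
\label{sec:appendix}

Here we prove Lemma \ref{lem:three-facts} in case (C), so that $N \geq 2$.
Normalize $(\alpha, \alpha) = 2$, and write $f_i = e_{-\alpha_i}$ and $\lambda_i = (\lambda, \alpha_i)$.
Throughout $\lambda$ is a non-zero dominant weight in the root lattice.
Hence $\lambda \geq \theta$ and $\deg \lambda \geq N$.
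For a homogeneous bundle $E$, Frobenius reciprocity gives
\[
\Hom_G(V(\lambda), H^0(E)) = \{ u \in (E_o)_\lambda : f_i^{\lambda_i + 1} u = 0 \text{ for all } i \}.
\]
We call such vectors \emph{primitive}. They are highest weight vectors for $\liel$.
We also use the following observation: if $\alpha \in \Phi(\n)$ has $(\alpha, \alpha_i) > 0$ and $\alpha - \alpha_i \notin \Phi(\n)$, then $\alpha_i$ is marked and $\deg \alpha = 1$.

\subsection{Bivectors}

The module $\Lambda^2 \g$ is the sum of $\g$ and the modules $V(2 \theta - \alpha_i)$ with $(\theta, \alpha_i) = 1$, see \cite{Kos}.
The highest weight vectors are $\hat{e}_\theta = (\ad e_\theta \otimes \id)(t)$ and $e_\theta \wedge e_{\theta - \alpha_i}$.
They are non-zero in $\Lambda^2 T_o$ because $N \geq 2$, which proves injectivity.

For surjectivity, let $\pi = \sum c_\alpha e_\alpha \otimes e_{\lambda - \alpha}$ be a non-zero primitive vector in $T_o \otimes T_o$.
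Take $\alpha$ maximal with $c_\alpha \neq 0$, and put $\beta = \lambda - \alpha$.
If $\alpha \neq \theta$, choose $i$ with $(\alpha, \alpha_i) = -1$, so that $(\beta, \alpha_i) = \lambda_i + 1$.
By maximality $f_i^{\lambda_i + 1} e_\beta = 0$ in $T_o$.
Hence $\alpha_i$ is marked and $\deg \beta = 1$.
Since $\alpha + \alpha_i$ is a root, we get $\deg \lambda \leq N$.

Suppose first that $\deg \lambda > N$.
Then $c_\theta \neq 0$, so the primitive vectors of weight $\lambda$ form a line.
The module $V(\theta + \beta)$ occurs in $\g \otimes \g$, since its multiplicity is the dimension of the space of $x \in \g_\beta$ killed by all $e_{\alpha_i}^{\theta_i + 1}$.
Its highest weight vector involves $e_\theta \otimes e_\beta$, so it maps to a non-zero multiple of $\pi$.
If $\pi$ is skew, antisymmetrizing shows that it comes from $\Lambda^2 \g$.

Now let $\pi$ be skew and $\deg \lambda = N$, so that neither $\alpha$ nor $\beta$ is $\theta$.
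Then $(\lambda, \alpha) \leq (\lambda, \theta) \leq 2$, which leaves $\lambda = \theta$ or $(\lambda, \lambda) = 4$. Put
\[
R = \{ \gamma \in \Phi : \lambda - \gamma \in \Phi \} = \{ \gamma \in \Phi : 2 (\gamma, \lambda) = (\lambda, \lambda) \}, \quad
I = \{ \gamma \in R : 0 < \deg \gamma < N \}.
\]
These are sets of positive roots, and $\pi$ is supported on $I$.
Join two elements of $R$ when they differ by a simple root $\alpha_i$.
In this case $\lambda_i = 0$.
Two comparable elements of $R$ are connected by an increasing chain in $R$.
Along an edge in $I$, the equation $f_i \pi = 0$ fixes the ratio of the two coefficients.
The coefficients $s_\gamma$ of a highest weight vector $s \in (\g \otimes \g)_\lambda$ satisfy the same relations along all edges in $R$.
So, provided that no $s_\gamma$ vanishes, $c_\gamma / s_\gamma$ is constant on each component of $I$.

\textbf{The case $\lambda = \theta$.}
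Take $s = \hat{e}_\theta$.
The ratio is invariant under $\gamma \mapsto \theta - \gamma$, and we must show that it is constant.
In type $A$, the set $R$ consists of two chains exchanged by this involution, and $I$ meets each in an interval.
In types $D$ and $E$ there is a unique simple root $\alpha_0 \in R$, and $R$ consists of the roots containing it with coefficient one.
Every element of $I$ lies above a root $p_i \in I$, the sum of the simple roots along the path from $\alpha_0$ to a marked root $\alpha_i$, where the path contains no other marked root.
If $N > 2$, then $p_i$ and $p_j$ are connected in $I$ through the sum over the union of their paths.
If $N = 2$ and $i \neq j$, then $\theta - p_i$ lies above $p_j$.
So $\pi$ is a multiple of the image of $s$.

\textbf{The case $(\lambda, \lambda) = 4$.}
Here $\theta \in R$, so a vector $s$ exists as above.
It is symmetric, because $V(\lambda)$ does not occur in $\Lambda^2 \g$.
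If $\gamma, \gamma' \in R$ are distinct and $\gamma + \gamma' \neq \lambda$, then $(\gamma, \gamma') + (\lambda - \gamma, \gamma') = 2$ forces $(\gamma, \gamma') = 1$, so they are comparable.
Hence $R$ is connected and no $s_\gamma$ vanishes.
The ratio $c_\gamma / s_\gamma$ changes sign under $\gamma \mapsto \lambda - \gamma$, so $I$ cannot be connected.
Therefore $I = \{ \alpha, \beta \}$.

Let $\nu$ be the largest element of degree zero in $R$.
A chain from $\nu$ to $\alpha$ or to $\beta$ has no intermediate term.
So $\alpha = \nu + \alpha_i$ and $\beta = \nu + \alpha_j$ with distinct marked roots.
Thus $N = 2$, there are exactly two marked roots, and both have coefficient one in $\theta$ and in $\lambda$.
In types $E_7$ and $E_8$ this already fails for $\theta$.
The dominant vectors of norm four in the other root lattices have the following coefficients:
\begin{gather*}
A_{n - 1} \colon (1, 2, \dots, 2, 1), \qquad E_6 \colon (2, 2, 3, 4, 3, 2), \\
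D_n \colon (2, \dots, 2, 1, 1) \ \text{ and, for } n \geq 5, \ (1, 2, 3, 4, \dots, 4, 2, 2),
\end{gather*}
together with the images under triality for $D_4$.
So $X$ is $\mathrm{Fl}(1, n - 1; n)$ or $\mathrm{OG}(n - 1, 2n)$, which are excluded.
This proves Lemma \ref{lem:three-facts}(1).

\subsection{Symmetric tensors}

Let $\Gamma \colon T_o \to S^2 T_o$ be primitive of weight $\lambda$.
We claim that for $\gamma \in \Phi(\n)$ with $(\gamma, \alpha_i) \geq 1$,
\begin{equation}
\label{eq:minimal}
\Gamma(f_i e_\gamma) = 0 \text{ and } \Gamma(e_\gamma) \neq 0
\quad \Longrightarrow \quad
\alpha_i \text{ is marked and } \deg \gamma = 1.
\end{equation}
Indeed $\Gamma(e_\gamma)$ is then killed by $f_i^{\lambda_i + 1}$, while its weight pairs with $\alpha_i$ to at least $\lambda_i + 1$.
This is impossible in a finite-dimensional $\mathfrak{sl}_2$-module.
So $\Gamma(e_\gamma)$ has a term $e_\alpha e_\beta$ in which the $\alpha_i$-string through $\alpha$ leaves $\Phi(\n)$.
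Thus $\alpha_i$ is marked and $\deg \lambda + \deg \gamma = 1 + \deg \beta \leq 1 + N$, which proves the claim.

By \eqref{eq:minimal}, a minimal root on which $\Gamma$ is non-zero has degree one and is a lowest weight for $\liel$.
So it is a marked simple root $\alpha_i$.
Whenever $\Gamma(e_{\alpha_i}) \neq 0$, it has a term divisible by $e_{\alpha_i}$.
For otherwise each term $e_\alpha e_\beta$ has $(\alpha, \alpha_i) = (\beta, \alpha_i) = 1$, so that $\lambda_i = 0$ and $f_i \Gamma(e_{\alpha_i}) = 0$.
But one of the two roots, say $\beta$, has degree at least two, and the monomial $e_\alpha e_{\beta - \alpha_i}$ cannot cancel.
It follows that $\lambda$ is a root, so $\lambda = \theta$.
It also follows that $\Gamma$ is determined by the coefficients $c_i$ of $e_{\alpha_i} e_\theta$ in $\Gamma(e_{\alpha_i})$.

Let $\Gamma_0(x) = x \, e_\theta$, which is a multiple of the value of $\Pi_{e_\theta}$ at $o$.
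Then $\Gamma - c_i \Gamma_0$ vanishes on $e_{\alpha_i}$, hence on the $\liel$-module which it generates.
Let $\alpha_j$ be another marked root with no marked root between the two, and let $\gamma$ be the sum along the path joining them.
Applying \eqref{eq:minimal} with the index $j$ gives $\Gamma(e_\gamma) = c_i e_\gamma e_\theta$.
By symmetry $c_i = c_j$.
So all the $c_i$ agree and $\Gamma$ is a multiple of $\Gamma_0$.
This proves Lemma \ref{lem:three-facts}(2).

\subsection{Trivectors}

Suppose that $\psi \in \Lambda^3 \g$ is a highest weight vector of weight $\lambda$ with $\psi_X = 0$.
As a $3$-form it is invariant under $\n$ and satisfies \eqref{eq:psi}.
With $f = e_{-\theta}$ we have $\psi(f, y, z) \neq 0$ for some homogeneous $y, z$.
Then $\deg y + \deg z = N - \deg \lambda \leq 0$, and we may assume $\deg y \leq \deg z$.
By \eqref{eq:psi} the pair of degrees is $(-N, N)$ or $(0, 0)$.
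Note that $[x, f] \in \n_-$ for $x \in \g_1$, because $N \geq 2$.

In the first case we may take $z = [x, z']$ with $x \in \g_1$ and $z' \in \g_{N - 1}$. Invariance gives
\[
\psi(f, y, z) = - \psi([x, f], y, z') - \psi(f, [x, y], z') = 0.
\]
In the second case we may take $y = [x, y']$ with $x \in \g_1$ and $y' \in \g_{-1}$, and then
\[
\psi(f, y, z) = - \psi([x, f], y', z) - \psi(f, y', [x, z]) = 0.
\]
Both are contradictions, which proves Lemma \ref{lem:three-facts}(3).

\end{document}
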